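\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\SDN}{\mathrm{SDN}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\why}[1]{\text{\emph{(#1)}}}

\title{Quiet Planting for $k$-SAT,\\ Multiple Solutions by Relabeling Clauses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A planted $k$-SAT distribution is ``quiet'' if it is hard to tell apart from the
uniform distribution. Ahmadi, Banihashem, Gholami, Hajiaghayi, and Olkowski
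recently showed that, given a $[k,t,r]$ binary linear code, a translate of any
$2^t-1$ assignments can be planted quietly against statistical queries. They
couple the signs of a clause to its variables, and then extend the single-solution
lower bound to coupled distributions.

We give a short, self-contained proof of their theorem. By the pigeonhole
principle, one permutation of the set of clauses turns a random linear system with
a single hidden vector into a formula with all the required solutions. Statistical
dimension is invariant under permutations, so the solutions play no part in the
lower bound. For the linear system, the bound follows from Bessel's inequality and
an even-moment estimate whose proof takes a few lines.
\end{abstract}

\noindent\textbf{Keywords:} Satisfiability, Quiet Planting, Statistical Query,
Linear Codes

\section{Introduction}

An instance of $k$-SAT is a list of clauses, each a disjunction of $k$ literals on
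$n$ variables, and a solution is an assignment that makes every clause true. A
uniformly random instance has no solution with high probability once the number of
clauses is a large enough multiple of $n$. To obtain dense random instances that
do have solutions, one \emph{plants} them, by drawing only clauses that some
hidden assignments satisfy. The planting is \emph{quiet} if the result still looks
uniform to efficient algorithms.

Quietness can be proved in the statistical query model of Kearns~\cite{Kearns}
(JACM'98), where an algorithm sees the clause distribution only through estimates
of expectations. Feldman, Perkins, and Vempala~\cite{FPV} (STOC'15) did so for one
hidden assignment. They introduced a notion of statistical dimension that implies
query lower bounds, and they bounded it when the truth values of the literals
follow a fixed $(r-1)$-wise uniform distribution.

Ahmadi et al.~\cite{ABGHO} obtained the same bound with up to $2^t-1$ planted
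solutions in any prescribed relative position. Their proof has three parts. A
greedy halving procedure assigns a linear system to each tuple of variables. A
rank computation shows that the solutions of this system are $(r-1)$-wise uniform.
Finally, because the system varies with the tuple, the lower bound of~\cite{FPV}
is proved again in a more general setting. This last part bounds a separate
polynomial for every subset of the $k$ positions and imports a concentration lemma
from~\cite{FPV}.

\paragraph{Our Contributions.}
We prove the main theorem of~\cite{ABGHO} without the halving procedure, the rank
computation, or the generalized lower bound. The main observation is that the
dependence of the signs on the variables is only a relabeling of clauses. A
pigeonhole argument finds the relabeling, and undoing it leaves an instance of the
original model of~\cite{FPV} in which the prescribed solutions do not appear.

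At that point the theorem already follows from~\cite{FPV}, but we prove the
remaining bound directly. The density of a linear system is a sum over codewords,
and one application of Bessel's inequality controls all its terms together. We
keep one analytic ingredient of the earlier proofs, Bonami's inequality. Only even
moments are needed, and we include the proof. No result of~\cite{ABGHO}
or~\cite{FPV} is used.

\section{Preliminaries}

\paragraph{General Notations.}
Logarithms are to base $2$. Addition over $\F_2=\{0,1\}$ is written $\oplus$, and
$\one$ is the all-ones vector. For $S\subseteq[n]$ and $\tau\in\F_2^n$, put
$\chi_S(\tau)=\prod_{i\in S}(-1)^{\tau[i]}$. For real functions on a finite set,
$\langle f,g\rangle=\E[fg]$ and $\|f\|_s=(\E|f|^s)^{1/s}$ refer to the uniform
distribution.

\paragraph{SAT Notation.}
We use the conventions of~\cite{ABGHO}, with $k\le n$. A clause is a pair $(I,x)$,
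where $I$ is a sequence of $k$ distinct elements of $[n]$ and $x\in\F_2^k$ is a
sign pattern. The set of clauses is $X_k$, and $\cU$ is the uniform distribution
on it. We write $\sigma[I]\in\F_2^k$ for the restriction of an assignment
$\sigma\in\F_2^n$ to $I$. The assignment satisfies $(I,x)$ if $\sigma[I]$ and $x$
agree somewhere. Thus
\begin{equation}\label{eq:fail}
  \sigma \text{ fails to satisfy } (I,x)
  \quad\Longleftrightarrow\quad x=\one\oplus\sigma[I].
\end{equation}

\paragraph{Linear Codes.}
A $[k,t,r]$ code is a $t$-dimensional subspace $\cC\subseteq\F_2^k$ whose nonzero
words have at least $r$ ones. We fix such a code, with $t,r\ge1$, and a
$t\times k$ matrix $V$ whose rows $v_1,\dots,v_t$ form a basis of $\cC$. The map
$x\mapsto Vx$ is onto $\F_2^t$.

\paragraph{Statistical Dimension.}
For a nonempty finite set $\cD'$ of distributions on $X_k$, the discrimination
norm is
\[
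  \kappa_2(\cD',\cU)=\max_{\|h\|_2=1}\;
  \E_{\cQ\sim\cD'}\bigl|\E_{\cQ}[h]-\E_{\cU}[h]\bigr|,
\]
with $\cQ$ uniform in $\cD'$. Let $\cB(\cD,\cU)$ be the problem of distinguishing
the members of a family $\cD$ from $\cU$. Its statistical dimension
$\SDN(\cB(\cD,\cU),\kappa)$ is the supremum of the integers $d$ with the following
property: for some nonempty finite $\cD_0\subseteq\cD$, every
$\cD'\subseteq\cD_0$ with $|\cD'|\ge|\cD_0|/d$ has
$\kappa_2(\cD',\cU)\le\kappa$.

\section{Quiet planting of multiple solutions}

The following is Theorem~1 of~\cite{ABGHO}, with the constant made explicit. The
formal proofs are in the appendices.

\begin{theorem}\label{thm:main}
Suppose that a $[k,t,r]$ binary linear code exists, and let $\cA\subseteq\F_2^n$
be any set of fewer than $2^t$ assignments. Then there is a family $\cD$ of
distributions on $X_k$ with two properties.
\begin{enumerate}
\item For every $q\ge2$, and with $c=2(2k)^{k/2}$,
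\[
  \SDN\left(\cB(\cD,\cU),\,\frac{c\,(\log q)^{r/2}}{n^{r/2}}\right)\ge q .
\]
When $2k\log q\le n$, one may take $c=2(2k)^{r/2}$.
\item For each $\cQ\in\cD$ there is a $\tau\in\F_2^n$ such that every clause in
the support of $\cQ$ is satisfied by $\sigma\oplus\tau$ for all $\sigma\in\cA$.
\end{enumerate}
\end{theorem}

As in~\cite{ABGHO}, the constant depends on $k$. The range of $q$ is printed there
as $q\ge1$, but the endpoint cannot be taken literally. At $q=1$ the bound says
that $\kappa_2=0$, which forces $\cQ=\cU$ and contradicts item~2 for nonempty
$\cA$. Since the dimension is an integer, $q=2$ is the first meaningful value.
Applying the theorem to $2q$ gives a statement for all $q\ge1$, with $\log(2q)$ in
place of $\log q$.

The proof has two independent parts. Section~\ref{sec:lower} gives a family that
is hard to distinguish from $\cU$ and does not depend on $\cA$.
Section~\ref{sec:cons} relabels its clauses so that item~2 holds.

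\section{Statistical lower bound for a single linear system}\label{sec:lower}

For $\tau\in\F_2^n$, let
\[
  \cP_\tau=\text{the uniform distribution on }
  \{(I,x)\in X_k:\ Vx=V\tau[I]\}.
\]
A sample from $\cP_\tau$ reveals $t$ parities of $\tau$ on a random tuple of
variables. This is the model of~\cite{FPV}, with the truth values of the literals
drawn uniformly from the dual code. We prove the following bound in
Appendix~\ref{app:lower}.

\begin{theorem}\label{thm:lower}
Let $m\ge1$ be an integer, and let $T\subseteq\F_2^n$ have $|T|\ge 2^n/4^m$. For
every $h:X_k\to\mathbb{R}$ with $\|h\|_2=1$,
\[
  \E_{\tau\sim T}\bigl|\E_{\cP_\tau}[h]-\E_{\cU}[h]\bigr|
  \le 2\max_{r\le j\le k}\left(\frac{2mk}{n}\right)^{j/2}.
\]
\end{theorem}

Intuitively, a clause carries information only about parities of $r$ or more
variables. A given set of $j$ variables lies inside a random clause with
probability at most $(k/n)^j$. Restricting $\tau$ to a set of density $4^{-m}$
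amplifies this weight by a factor of about $(2m)^j$ at most.

\section{Construction of the relabeling}\label{sec:cons}

Fix a tuple $I$. By~\eqref{eq:fail}, each assignment in $\cA$ forbids exactly one
sign pattern. The kernel of $V$ has $2^t$ cosets and $|\cA|<2^t$, so some coset
contains no forbidden pattern. Shifting the signs on $I$ into that coset gives the
next theorem, proved in Appendix~\ref{app:cons}.

\begin{theorem}\label{thm:cons}
If $|\cA|<2^t$, then there is a permutation $\pi$ of $X_k$ with the following
property. For all $\tau\in\F_2^n$, all $\sigma\in\cA$, and all $(I,x)$ in the
support of $\cP_\tau$, the clause $\pi(I,x)$ is satisfied by $\sigma\oplus\tau$.
\end{theorem}

The family in Theorem~\ref{thm:main} consists of the images
$\cQ_\tau=\pi(\cP_\tau)$. It matters that $\pi$ does not depend on $\tau$: a query
$h$ to $\cQ_\tau$ is then the query $h\circ\pi$ to $\cP_\tau$. Consequently the
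statistical dimension is exactly the same for every choice of $\cA$.

This equivalence is not limited to statistical queries. The permutation we
construct is its own inverse and is efficiently computable from $\cA$ and $V$.
Hence, given $\cA$, any test for one of the two families becomes a test for the
other, with the same number of clauses and the same success probability.

\section{Related work}

Achlioptas, Jia, and Moore~\cite{AJM} (AAAI'04) planted a complementary pair of
solutions, and Hsieh, Mohanty, and Xu~\cite{HMX} (CCC'22) studied certificates for
the number and geometry of solutions. The closest work to ours is~\cite{ABGHO}.
Theorem~\ref{thm:main} is theirs, as is the idea of drawing signs from a coset
that depends on the variables. Their halving procedure is one way of finding a
coset with no forbidden pattern. The link between dual codes and limited
independence is classical~\cite{MS}, and Austrin and H{\aa}stad~\cite{AH}
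(STOC'09) study more generally which subsets of the cube support distributions
with limited independence.

Up to its constant, Theorem~\ref{thm:lower} is a special case of the statistical
dimension bound of~\cite{FPV}. The idea of viewing the advantage of a query as a
polynomial in the hidden assignment, and of applying hypercontractivity to it,
comes from that paper. Lemma~\ref{lem:moment} is due to Bonami~\cite{Bonami}, and
we give the standard inductive proof (see~\cite[Chapter~9]{OD}). The use of such
inequalities on dense subsets of the cube goes back to Kahn, Kalai, and
Linial~\cite{KKL} (FOCS'88). Weighting a parity by the probability that a random
constraint covers it also appears in the analysis of hidden matching by Gavinsky
et al.~\cite{GKKRW} (STOC'07).

\appendix

\section{Construction of the relabeling -- Proof of Theorem~\ref{thm:cons}}
\label{app:cons}

\begin{proof}
Since $V$ is onto $\F_2^t$ and $|\cA|<2^t$, for each $I$ we can choose
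$z_I\in\F_2^k$ such that
\[
  Vz_I\ne V(\one\oplus\sigma[I])\qquad\text{for all }\sigma\in\cA .
\]
Define $\pi(I,x)=(I,x\oplus z_I)$, which is a permutation of $X_k$. Suppose that
$Vx=V\tau[I]$ and that $\sigma\oplus\tau$ fails to satisfy $\pi(I,x)$ for some
$\sigma\in\cA$. By~\eqref{eq:fail}, we have
$x\oplus z_I=\one\oplus\sigma[I]\oplus\tau[I]$. Multiplying by $V$ gives
$Vz_I=V(\one\oplus\sigma[I])$, contrary to the choice of $z_I$.
\end{proof}

\section{Statistical lower bound -- Proof of Theorems~\ref{thm:main}
and~\ref{thm:lower}}\label{app:lower}

We begin with the moment estimate.

\begin{lemma}[Bonami]\label{lem:moment}
If $p=\sum_{S\subseteq[n]}a_S\chi_S$ has real coefficients and $m\ge1$ is an
integer, then $\|p\|_{2m}^2\le\sum_S(2m)^{|S|}a_S^2$.
\end{lemma}

\begin{proof}
We have
$\binom{2m}{2j}=\binom mj\prod_{i=1}^{j}\frac{2m-2i+1}{2i-1}\le\binom mj(2m)^j$.
Hence, for real $\alpha$ and $\beta$,
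\[
  \frac{(\alpha+\beta)^{2m}+(\alpha-\beta)^{2m}}{2}
  =\sum_{j=0}^m\binom{2m}{2j}\alpha^{2m-2j}\beta^{2j}
  \le(\alpha^2+2m\beta^2)^m .
\]
We induct on $n$, the case $n=0$ being trivial. Write $p=f+(-1)^{\tau[n]}g$, where
$f$ and $g$ do not depend on $\tau[n]$. Averaging over $\tau[n]$ first, and then
using the triangle inequality, we get
\[
  \|p\|_{2m}^2\le\|f^2+2m\,g^2\|_m\le\|f\|_{2m}^2+2m\,\|g\|_{2m}^2 .
\]
The induction hypothesis for $f$ and $g$ gives the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

\begin{proof}
For $w\in\F_2^k$, let $I(w)=\{I[i]:w[i]=1\}$ be the set of variables of $I$ that
$w$ selects. For fixed $I$, this set determines $w$, and its size is the number of
ones in $w$.

For every $I$, a $2^{-t}$ fraction of the sign patterns satisfy $Vx=V\tau[I]$. So
the density of $\cP_\tau$ relative to $\cU$ is $2^t$ on these clauses and $0$
elsewhere. That is,
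\[
  \frac{\cP_\tau(I,x)}{\cU(I,x)}
  =\prod_{i=1}^t\Bigl(1+(-1)^{v_i\cdot(x\oplus\tau[I])}\Bigr)
  =\sum_{w\in\cC}(-1)^{w\cdot x}\,\chi_{I(w)}(\tau).
\]
The word $w=0$ contributes $1$, and every other codeword has $r\le|I(w)|\le k$.
From now on, $S$ ranges over the subsets of $[n]$ with $r\le|S|\le k$. Define
\[
  \varphi_S(I,x)=
  \begin{cases}
    (-1)^{w\cdot x}&\text{if $S=I(w)$ for some $w\in\cC$},\\
    0&\text{otherwise}.
  \end{cases}
\]
The density is then $1+\sum_S\chi_S(\tau)\,\varphi_S$. Taking the inner product
with $h$ gives
\begin{equation}\label{eq:poly}
  p(\tau):=\E_{\cP_\tau}[h]-\E_{\cU}[h]
  =\sum_S\langle h,\varphi_S\rangle\,\chi_S(\tau).
\end{equation}

The functions $\varphi_S$ are orthogonal. Indeed, for $S\ne S'$ and fixed $I$, the
product $\varphi_S\varphi_{S'}$ is either zero or $(-1)^{(w\oplus w')\cdot x}$
with $w\ne w'$, so its average over $x$ vanishes. Moreover,
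\[
  \|\varphi_S\|_2^2\le\Pr_I[S\subseteq I]
  =\prod_{i=0}^{|S|-1}\frac{k-i}{n-i}\le\left(\frac kn\right)^{|S|}.
\]
Bessel's inequality, applied to the nonzero $\varphi_S$, therefore yields
\begin{equation}\label{eq:bessel}
  \sum_S\left(\frac nk\right)^{|S|}\langle h,\varphi_S\rangle^2\le\|h\|_2^2=1 .
\end{equation}
It follows that
\begin{align*}
  \E_{\tau\sim T}|p(\tau)|
  &\le\bigl(\E_{\tau\sim T}\,p(\tau)^{2m}\bigr)^{1/(2m)}
    &&\why{Jensen's inequality}\\
  &\le 2\,\|p\|_{2m}
    &&\why{since $|T|\ge2^n/4^m$}\\
  &\le 2\Bigl(\sum_S(2m)^{|S|}\langle h,\varphi_S\rangle^2\Bigr)^{1/2}
    &&\why{Lemma~\ref{lem:moment} and \eqref{eq:poly}}\\
  &\le 2\max_{r\le j\le k}(2mk/n)^{j/2}
    &&\why{by \eqref{eq:bessel}}.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Take $\pi$ from Theorem~\ref{thm:cons}. Let $\cQ_\tau$ be the image of $\cP_\tau$
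under $\pi$, and let $\cD=\{\cQ_\tau:\tau\in\F_2^n\}$. Item~2 is then
Theorem~\ref{thm:cons}. Since $\E_{\cQ_\tau}[h]=\E_{\cP_\tau}[h\circ\pi]$, and
$h\circ\pi$ has the same mean and norm as $h$ under $\cU$,
Theorem~\ref{thm:lower} holds with $\cQ_\tau$ in place of $\cP_\tau$.

For item~1, take any $\cD'\subseteq\cD$ with $|\cD'|\ge|\cD|/\lceil q\rceil$, and
let $T=\{\tau:\cQ_\tau\in\cD'\}$. We have $\cQ_\tau=\cQ_{\tau'}$ exactly when
$V(\tau\oplus\tau')[I]=0$ for all $I$. Thus the fibers of $\tau\mapsto\cQ_\tau$
are cosets of one subspace and have equal size. It follows that
$|T|\ge2^n/\lceil q\rceil$, and that a uniform $\tau\in T$ gives a uniform member
of $\cD'$.

Set $m=\min\{\lfloor\log q\rfloor,n\}\ge1$. Then $|T|\ge2^n/4^m$: if
$m=\lfloor\log q\rfloor$, this holds because $4^m\ge2^{m+1}\ge\lceil q\rceil$, and
if $m=n$, it holds because $T$ is nonempty. By Theorem~\ref{thm:lower} and
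$m/n\le1$,
\[
  \kappa_2(\cD',\cU)\le2\max_{r\le j\le k}\left(\frac{2mk}{n}\right)^{j/2}
  \le2(2k)^{k/2}\left(\frac{\log q}{n}\right)^{r/2}.
\]
If $2k\log q\le n$, the maximum is attained at $j=r$, which gives the smaller
constant.
\end{proof}

The proof is now complete, and we close with two remarks.

\begin{remark}
The same argument gives the universal lower bound of~\cite[Section~4]{ABGHO}. Let
$\cQ$ be any distribution on $X_k$ in which $I$ is uniform and, given $I$, any
$r-1$ coordinates of $x$ are uniform. Put
$\gamma_{I,w}=\E_{\cQ}[(-1)^{w\cdot x}\mid I]$. Then $|\gamma_{I,w}|\le1$, and
$\gamma_{I,w}=0$ if $w\ne0$ has fewer than $r$ ones. Redefine $\varphi_S(I,x)$ as
$\gamma_{I,w}(-1)^{w\cdot x}$ if $S=I(w)$, and as $0$ if $S\not\subseteq I$. For
$(I,x)\sim\cQ$, the rotated clause $(I,x\oplus\tau[I])$ again has density
$1+\sum_S\chi_S(\tau)\varphi_S$. The fibers of the rotation map are cosets of the
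stabilizer of $\cQ$, and the rest of the proof of item~1 is unchanged.
\end{remark}

\begin{remark}
Some form of Lemma~\ref{lem:moment} is unavoidable for this family. Take the
repetition code $[k,1,k]$ and $h=\binom nk^{1/2}\sum_{|S|=k}a_S\varphi_S$, where
$\sum_S a_S^2=1$. Then $\|h\|_2=1$ and $p=\binom nk^{-1/2}\sum_S a_S\chi_S$. So
Theorem~\ref{thm:lower} implies that $|\sum_S a_S\chi_S|$ has average
$O_k(m^{k/2})$ on every set of density at least $4^{-m}$. Up to the constant, this
implies the level-$k$ inequality, a standard consequence of
hypercontractivity~\cite[Chapter~9]{OD}.
\end{remark}

\end{document}
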